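\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The 3D fractional Zakharov--Kuznetsov equation]{Well-posedness for the three-dimensional fractional Zakharov--Kuznetsov equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cauchy problem for real solutions of the fractional Zakharov--Kuznetsov equation
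\[
\partial_tu-\partial_x(-\Delta)^{a/2}u+u\partial_xu=0,\qquad (x,y)\in\R\times\R^2,
\]
with $\frac32<a<2$ is shown to be locally well-posed in $H^s(\R^3)$ for $s>\frac{3-a}2$. As a consequence, it is globally well-posed in the energy space $H^{a/2}(\R^3)$ for data of any size, and smooth solutions never blow up. This covers all the $L^2$-subcritical exponents $a<2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{fZK}
\partial_tu-\partial_xD^au+u\partial_xu=0,\qquad u(0)=u_0,
\end{equation}
for a real function $u=u(t,z)$, where $z=(x,y)\in\R\times\R^2$ and $D=(-\Delta_z)^{1/2}$. For $a=2$ this is the Zakharov--Kuznetsov (ZK) equation \cite{ZK}, which describes ion-acoustic waves in a magnetized plasma and was rigorously derived in \cite{LLS}. For $a=1$ it is the three-dimensional Benjamin--Ono equation studied in \cite{HLRRW}. The intermediate exponents allow one to ask how much dispersion is needed to prevent the Burgers term from creating singularities.

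Smooth solutions conserve
\begin{equation}\label{cons}
\int_{\R^3}u^2\,dz\qquad\text{and}\qquad \int_{\R^3}\Big(\frac12|D^{a/2}u|^2-\frac16u^3\Big)dz,
\end{equation}
so the energy space is $H^{a/2}(\R^3)$. The equation is invariant under
\begin{equation}\label{scal}
u(t,z)\mapsto \ell^au(\ell^{a+1}t,\ell z),
\end{equation}
which multiplies the $L^2$ norm by $\ell^{a-3/2}$. It is therefore $L^2$-subcritical when $a>\frac32$. In this range the inequality
\begin{equation}\label{GN}
\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3-3/a}\|D^{a/2}u\|_{L^2}^{3/a}
\end{equation}
and \eqref{cons} bound the $H^{a/2}$ norm of every solution. One thus expects global existence, but the bound is of use only if the local theory reaches the energy space.

The classical energy method solves \eqref{fZK} in $H^s(\R^3)$ for $s>\frac52$. For the ZK equation, Linares and Saut \cite{LS} lowered this to $s>\frac98$, and Ribaud and Vento \cite{RV} to $s>1$. Molinet and Pilod \cite{MP} proved that the latter solutions are global. The energy space was reached by Herr and Kinoshita \cite{HK}, who obtained local well-posedness for all $s>-\frac12$. Their proof, which builds on the two-dimensional work \cite{Ki}, is a contraction argument. It combines a nonlinear Loomis--Whitney inequality with a detailed study of the cubic polynomial that governs the resonances.

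Much less is known for $a<2$. Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} proved local well-posedness for $s>2$ when $a=1$. Schippa \cite{Sc} used bilinear estimates on frequency dependent time intervals to obtain the range $s>3-a$ for $1\le a<2$. This stays above the energy space. To our knowledge, it has not been shown for any $a<2$ that all smooth solutions of \eqref{fZK} are global. (For the corresponding question in one dimension, see \cite{MPV} and its references.)

Our main theorem halves the exponent of \cite{Sc} in the $L^2$-subcritical range.

\begin{theorem}\label{main}
Let $\frac32<a<2$, $s>\frac{3-a}2$ and $A>0$, and let $\mathcal B$ be the open ball of radius $A$ about the origin in $H^s(\R^3)$. There is $T=T(A)>0$ such that the following holds for every $\sigma\ge s$.
\begin{itemize}
\item[(a)] For $u_0\in\mathcal B\cap H^\infty$, problem \eqref{fZK} has a unique solution in $C([-T,T];H^\infty)$. Any two such solutions $u,u'$ satisfy, for $|t|\le T$,
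\[
\|u(t)\|_{H^\sigma}\le C_{A,\sigma}\|u_0\|_{H^\sigma},\qquad \|u(t)-u'(t)\|_{L^2}\le C_A\|u_0-u_0'\|_{L^2}.
\]
\item[(b)] The map $u_0\mapsto u$ has a unique continuous extension
\[
\mathcal B\cap H^\sigma(\R^3)\longrightarrow C([-T,T];H^\sigma(\R^3)),
\]
and its values solve \eqref{fZK} in the sense of distributions.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{IKT}, rough solutions are unique as limits of smooth ones. We make no claim about unconditional uniqueness, nor about the optimality of the exponent $\frac{3-a}2$.
\end{remark}

Since $\frac{3-a}2<\frac a2$ exactly when $a>\frac32$, the conservation laws can now be used.

\begin{corollary}\label{glob}
Let $\frac32<a<2$ and $\sigma\ge\frac a2$. Then \eqref{fZK} is globally well-posed in $H^\sigma(\R^3)$: Theorem \ref{main} with $s=\frac a2$ holds for every $T>0$, with constants that depend on $T$. The solutions conserve \eqref{cons} and satisfy
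\[
\|u(t)\|_{H^\sigma}\le C(1+|t|)^{k}\|u_0\|_{H^\sigma},
\]
where $k=k(a,\sigma)$ and $C=C(a,\sigma,\|u_0\|_{H^{a/2}})$.
\end{corollary}

\begin{remark}
The stability of the ground states of \eqref{fZK} is studied in \cite{RR}. Corollary \ref{glob} provides the global flow on the energy space that is the natural setting for that question. The critical exponent $a=\frac32$ is not covered by our argument.
\end{remark}

The proof rests on one estimate, an $L^1$ bound for the low frequency part of a product of three waves (Proposition \ref{tri}). The symbol of the equation is not a polynomial, and we avoid any description of its resonant set. Instead we use the rotational symmetry in $y$. It turns out that the three group velocities of an interaction are affinely independent whenever the $y$-frequencies are not parallel (Lemma \ref{trans}). For these interactions we prove a trilinear restriction estimate of the type introduced by Bennett, Carbery and Tao \cite{BCT}, using the induction on scales of Guth \cite{Gu} and Bejenaru \cite{Be}. Following the principle of Koch and Tzvetkov \cite{KT} and of Ionescu, Kenig and Tataru \cite{IKT}, we compare the solution with free waves only on short time intervals. At frequency $N$ their effective length is $N^{-(a-1)/2}$.

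If the $y$-frequencies are nearly parallel, the three frequencies lie in a thin slab, and a bilinear estimate gains from the width of this slab. Here we cannot afford to cut time into short intervals. We obtain the bilinear estimate on a unit interval from an interaction Morawetz identity in the spirit of Planchon and Vega \cite{PV}. The use of such identities to prove bilinear estimates for quasilinear flows was developed by Ifrim and Tataru; see \cite{IT,IPT}, and \cite{TZ} for a related method. The error term in the identity is the local rate of mass exchange between frequencies. This is again an $L^1$ quantity of the kind above, and so the estimates close.

Section 2 contains the notation, the function spaces and a Strichartz estimate. The group velocities and the basic bilinear and trilinear estimates are treated in Section 3, and Proposition \ref{tri} is proved in Section 4. Section 5 derives the energy estimates from it. Theorem \ref{main} and Corollary \ref{glob} are proved in Section 6.

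\section{Notation, function spaces and linear estimates}

\subsection{Notation}
The exponent $a\in(\frac32,2)$ is fixed, and implicit constants may depend on it and on a small parameter $\epsilon>0$. The dual variables of $t$ and $z$ are $\tau$ and $\zeta=(\xi,\eta)\in\R\times\R^2$. We write $p(-i\nabla)$ for the Fourier multiplier with symbol $p$, and put
\[
\omega(\zeta)=\xi|\zeta|^a,\qquad S(t)=e^{it\omega(-i\nabla)},\qquad \cL=\partial_t-\partial_xD^a.
\]
The gradient of $\omega$ is even and is given by
\begin{equation}\label{grad}
\nabla\omega=(\lambda,\kappa\eta),\qquad \lambda(\zeta)=|\zeta|^{a-2}(|\zeta|^2+a\xi^2),\qquad \kappa(\zeta)=a\xi|\zeta|^{a-2}.
\end{equation}

The letters $N,M,L,X$ denote dyadic numbers $\ge1$. Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\varphi_1=\chi$ and $\varphi_N=\chi(\cdot/N)-\chi(2\cdot/N)$ for $N\ge2$. The multipliers $P_N$, $Q_L$ and $Q_{\le L}$ have symbols $\varphi_N(|\zeta|)$, $\varphi_L(\tau-\omega(\zeta))$ and $\chi((\tau-\omega(\zeta))/L)$. We write $u_N=P_Nu$, $u_{\le K}=\sum_{N\le K}u_N$ and $u_{>K}=u-u_{\le K}$. The symbol of $P_N$ is supported in
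\[
I_1=\{|\zeta|\le2\},\qquad I_N=\{N/2\le|\zeta|\le2N\}\quad(N\ge2).
\]

If $m$ is the Fourier transform of a finite measure, $\|m\|_{\cA}$ is the total variation of that measure. This norm is submultiplicative, and it does not increase under composition with affine maps. Bump functions adapted to arbitrary boxes have norm $O(1)$. The trilinear multiplier $T_m(f_1,f_2,f_3)$ with symbol $m(\zeta_1,\zeta_2,\zeta_3)$ is a superposition, of total mass $\|m\|_{\cA}$, of products of spatial translates of the $f_i$.

Finally, $\Pi$ is convolution in $z$ with a fixed even Schwartz function $\phi\ge0$ such that $\int\phi=1$ and $\widehat\phi$ is supported in the unit ball.

\subsection{Function spaces}
Let $c>0$ be a small constant, to be fixed in Lemma \ref{mor}. Choose a finite smooth partition of unity on $\{\frac12\le|\zeta|\le2\}$ by even functions, each supported in a pair of opposite balls of radius $c$ centered in this annulus. For $N\ge2$, let $\cR_N$ be the set of multipliers whose symbols are these functions of $\zeta/N$. The set $\cR_1$ consists of the multiplier with symbol $\chi(|\zeta|/2)$.

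Let $\cH_N$ be the space of real $f\in H^1(\R;L^2(\R^3))$ with spatial frequencies in $I_N$. With $\Lambda_N=N^{(a-1)/4}$, define
\begin{align*}
\|f\|_{Y_N}&=\|f\|_{L^\infty_tL^2_z}+\|f\|_{L^2(\R^4)}+\Lambda_N^{-1}\sup_LL^{1/2}\|Q_Lf\|_{L^2(\R^4)},\\
[f]_N^2&=\|f\|_{Y_N}^2+\sum_{R\in\cR_N}\|\Pi(Rf\cdot\cL Rf)\|_{L^1(\R^4)}.
\end{align*}
The quantity $[\cdot]_N$ is homogeneous and translation invariant. It is not a norm, and no triangle inequality for it will be used. It is continuous on $\cH_N$, and
\begin{equation}\label{triv}
[f]_N\lesssim\|f\|_{L^2(\R^4)}+\|\cL f\|_{L^2(\R^4)}.
\end{equation}

A function $f$ on $[0,T]\times\R^3$ with $T\le1$ is extended by $E_Tf(t)=\chi(t)S(t-t_*)f(t_*)$, where $t_*$ is the point of $[0,T]$ closest to $t$. Then
\begin{equation}\label{ext}
\cL E_Tf=\mathbf 1_{[0,T]}\cL f+\chi'(t)S(t-t_*)f(t_*).
\end{equation}
We set $[u]_{N,T}=[E_Tu_N]_N$.

\subsection{First properties}
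A multiplier with symbol $\psi((\tau-\omega)/L)$, $\psi\in C_0^\infty(\R)$, acts by
\begin{equation}\label{Qker}
f\mapsto\int L\check\psi(Lt')\,S(t')f(t-t')\,dt',
\end{equation}
and is therefore bounded on $Y_N$ uniformly in $L$ and $N$. If $\widehat f$ is supported in $|\tau-\omega|\lesssim L$, then Fourier inversion in time for $S(-t)f(t)$ gives
\begin{equation}\label{transfer}
f(t)=\int e^{it\tau}S(t)g_\tau\,d\tau,\qquad\int\|g_\tau\|_{L^2}\,d\tau\lesssim L^{1/2}\|f\|_{L^2(\R^4)}.
\end{equation}

\begin{lemma}\label{wt}
Let $p$ be a scalar or $\ell^2$-valued $C^2$ symbol with $|\partial^\beta p|\lesssim\varrho^{|\beta|}$ for $|\beta|\le2$. Then, uniformly in $z_0\in\R^3$ and $\varrho>0$,
\[
\|\la(z-z_0)/\varrho\ra^{-2}p(-i\nabla)g\|_{L^2}\lesssim\|\la(z-z_0)/\varrho\ra^{-2}g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may take $z_0=0$ and $\varrho=1$. By duality and Plancherel's theorem, the claim is that multiplication by $p^*$ is bounded on $H^2$. This follows from the Leibniz rule.
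\end{proof}

We shall use the weight $w(t,z)=\la t\ra^{-1}\la z\ra^{-2}$, whose square is integrable on $\R^4$.

\subsection{Strichartz estimates}
\begin{lemma}\label{str}
Let $N\ge2$ and $M\lesssim N$, and let $(P_q)$ be a smooth partition of unity in frequency adapted to a tiling by cubes of side $M$. For $f\in\cH_N$,
\[
\Big(\sum_q\|P_qf\|_{L^2([0,1];L^\infty)}^2\Big)^{1/2}\lesssim N^\epsilon M^{1/2}\Lambda_N^{-1}\|f\|_{Y_N}.
\]
\end{lemma}

\begin{proof}
At each $\zeta\ne0$ the Hessian of $\omega$ is nondegenerate on some plane. If $\xi\ne0$, take the plane spanned by the $\xi$-axis and a unit vector orthogonal to this axis and to $\zeta$. There the Hessian is diagonal, with entries $\kappa(3+(a-2)\xi^2/|\zeta|^2)$ and $\kappa$. If $\xi=0$, take the plane spanned by the $\xi$-axis and $\zeta$, where its determinant is $-a^2|\zeta|^{2a-2}$.

Divide $q$ into $O(1)$ smaller cubes and apply stationary phase in two variables. The kernel of $S(t)$, smoothly localized to $q\cap I_N$, is then $O(M^3\la tM^2N^{a-1}\ra^{-1})$. By the $TT^*$ argument and Young's inequality in time,
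\[
\|S(t)P_qg\|_{L^2([0,1];L^\infty)}\lesssim(\log N)^{1/2}M^{1/2}\Lambda_N^{-2}\|P_qg\|_{L^2}
\]
when $\widehat g$ is supported in $I_N$. Apply this and \eqref{transfer} to $Q_Lf$ for $L\le N^{10}$, and Bernstein's inequality for $L>N^{10}$.
\end{proof}

\section{Bilinear and trilinear estimates}

In this section and the next, $N_1,N_2,N_3$ are dyadic numbers with
\[
M=N_1=\min N_i,\qquad N=\max N_i,\qquad \mu=M/N,\qquad(\mu_1,\mu_2,\mu_3)=(\mu,1,1).
\]
A triple $(\zeta_1,\zeta_2,\zeta_3)$ is \emph{admissible} if $\zeta_i\in I_{N_i}$ and $|\zeta_1+\zeta_2+\zeta_3|\le1$. We always assume that $N_2,N_3\ge N/16$, since otherwise there are no admissible triples.

\subsection{The group velocities}
The next lemma contains all the algebra that we need.

\begin{lemma}\label{alg}
Let $\zeta_i=(\nu x_i,\eta_i)\ne0$, where $\nu\ge0$, $(x_1,x_2,x_3)\ne0$, $\sum x_i=0$ and $\sum\eta_i=0$. Suppose that $\sum b_i=\sum b_i\lambda(\zeta_i)=0$ and that $b_ix_i|\zeta_i|^{a-2}$ does not depend on $i$. Then $b_1=b_2=b_3=0$.
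\end{lemma}

\begin{proof}
At least two of the $x_i$ are nonzero. If the common value is $0$, two of the $b_i$ vanish, and so does the third. Otherwise we may assume that $b_i=|\zeta_i|^{2-a}/x_i$. By \eqref{grad},
\[
0=\sum b_i\lambda(\zeta_i)=(1+a)\nu^2\sum x_i+\sum\frac{|\eta_i|^2}{x_i}=-\frac{|x_1\eta_2-x_2\eta_1|^2}{x_1x_2x_3}.
\]
Hence $\zeta_i=x_i\zeta_0$ for some $\zeta_0\ne0$, and $\sum b_i=0$ becomes $\sum\operatorname{sgn}(x_i)|x_i|^{1-a}=0$. This is impossible, because $a>1$ and the two $x_i$ of equal sign are smaller in modulus than the third.
\end{proof}

\begin{lemma}\label{sep}
There is $c_0\in(0,\frac1{16}]$ such that the following holds for $N\ge1/c_0$.
\begin{itemize}
\item[(a)] If $M\le c_0N$, then $|\lambda(\zeta_1)-\lambda(\zeta_2)|\ge c_0N^a$ for all $\zeta_1\in I_{N_1}$, $\zeta_2\in I_{N_2}$.
\item[(b)] Let $\theta\in S^1$, and let $(\zeta_1,\zeta_2,\zeta_3)$ be admissible with $|\eta_i\cdot\theta^\perp|\le c_0N$ for all $i$. Then $|e\cdot(\nabla\omega(\zeta_i)-\nabla\omega(\zeta_j))|\ge c_0N^a$ for some $i\ne j$ and some $e\in\{(1,0),(0,\theta)\}$.
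\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\lambda(\zeta)\sim|\zeta|^a$. Suppose that (b) fails for arbitrarily small $c_0$. Rescaling and taking a limit, we find $\zeta_i$, not all zero, with $\sum\zeta_i=0$, all $\eta_i\in\R\theta$, and all $\nabla\omega(\zeta_i)$ equal. As the $\lambda(\zeta_i)$ agree, no $\zeta_i$ vanishes.

If the common value of $\kappa(\zeta_i)\eta_i$ is nonzero, then $b_i=1/\kappa(\zeta_i)$ satisfies $\sum b_i=0$, and this contradicts Lemma \ref{alg}. If it is zero, each $\zeta_i$ lies on one of the lines $\R(1,0)$ and $\R(0,\theta)$. Two of them lie on the same line, hence so does the third. They then have equal lengths, and their sum cannot vanish.
\end{proof}

\begin{lemma}\label{trans}
Let $\sum\zeta_i=0$, $|\zeta_i|\sim N_i$ and $\max|\xi_i|\sim X$. Let $\eta\mapsto\eta'$ be a linear map of $\R^2$ such that $|\eta_i'|\lesssim1$ and $|\eta_1'\wedge\eta_2'|\gtrsim1$. Put
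\begin{equation}\label{W}
W_i(\zeta)=\mu_i\Big(\frac{\lambda(\zeta)-\lambda(\zeta_2)}{\mu N^a},\ \frac{\kappa(\zeta)}{XN^{a-2}}\,\eta'\Big),\qquad e_i=(\mu_i,-W_i(\zeta_i))\in\R^4.
\end{equation}
Then $|\sum\alpha_ie_i|\sim|\alpha|$ for all $\alpha\in\R^3$.
\end{lemma}

\begin{proof}
Let $k_i=\mu_i\kappa(\zeta_i)/(XN^{a-2})$. Then $|k_1|\lesssim\mu^{a-1}$ and $\max(|k_2|,|k_3|)\sim1$. Since also $|\lambda(\zeta_3)-\lambda(\zeta_2)|\lesssim\mu N^a$, we have $|e_i|\lesssim1$.

Now let $E=|\sum\alpha_ie_i|$. The last two components, together with $\sum\eta_i'=0$ and the assumptions on the $\eta_i'$, give
\begin{equation}\label{kdiff}
|\alpha_ik_i-\alpha_jk_j|\lesssim E\qquad\text{for all }i,j.
\end{equation}
Suppose first that $\mu$ is small. By \eqref{kdiff}, one of $|\alpha_2|,|\alpha_3|$ is $O(E+\mu^{a-1}|\alpha_1|)$. The first component gives the same bound for the other. Since $|\lambda(\zeta_1)-\lambda(\zeta_2)|\sim N^a$, the second component gives $|\alpha_1|\lesssim E+|\alpha_3|$. Thus $|\alpha|\lesssim E$ if $\mu$ is below some constant $\mu_0$.

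For $\mu\ge\mu_0$, suppose that $|\alpha|=1$ and $E\to0$ along a sequence of configurations. We may assume that $\zeta_i/N$, $x_i=\xi_i/X$, $\nu=X/N$ and $b_i=\mu_i\alpha_i$ converge. By the first two components and \eqref{kdiff}, the limits satisfy the hypotheses of Lemma \ref{alg}, although $b\ne0$.
\end{proof}

\subsection{$L^2$ bilinear estimates}
\begin{lemma}\label{bil}
Let $B,B'\subset\R^3$ be boxes and let $e$ be a unit vector such that $|e\cdot(\nabla\omega(\zeta)-\nabla\omega(\zeta'))|\gtrsim N^a$ on $B\times B'$. Let $\mathsf a$ be the area of the projection of $B$ to $e^\perp$. If $\widehat f$ and $\widehat g$ are supported in $\{\zeta\in B,\ |\tau-\omega|\lesssim L\}$ and $\{\zeta\in B',\ |\tau-\omega|\lesssim L'\}$, where $L,L'>0$, then
\[
\|fg\|_{L^2(\R^4)}\lesssim(LL'\mathsf aN^{-a})^{1/2}\|f\|_{L^2(\R^4)}\|g\|_{L^2(\R^4)}.
\]
\end{lemma}

\begin{proof}
For fixed $\zeta_0$, the derivative of $\omega(\zeta)+\omega(\zeta_0-\zeta)$ in the direction $e$ has size $\gtrsim N^a$ on the convex set $B\cap(\zeta_0-B')$. Hence the intersection of $\operatorname{supp}\widehat f$ with any translate of $-\operatorname{supp}\widehat g$ has measure $\lesssim\min(L,L')\cdot\mathsf a\max(L,L')N^{-a}$. The Cauchy--Schwarz inequality gives the claim.
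\end{proof}

The next lemma is the reason for the second term in $[\cdot]_N$. Note that it does not lose any power of $\Lambda_N$.

\begin{lemma}[Interaction Morawetz estimate]\label{mor}
If $c$ is small enough, the following holds for large $N$. Let $K_1,K_2\le N$ be dyadic, $f_i\in\cH_{K_i}$ and $R_i\in\cR_{K_i}$. Let $U_i$ be the value of $\nabla\omega$ at some point of the support of the symbol of $R_i$, and assume that $|U_1-U_2|\ge c_0N^a/2$. Then, for every $t'\in\R$,
\[
\iiint\la z-z'\ra^{-4}|R_1f_1(t,z)|^2|R_2f_2(t+t',z')|^2\,dz\,dz'\,dt\lesssim N^{-a}[f_1]_{K_1}^2[f_2]_{K_2}^2.
\]
\end{lemma}

\begin{proof}
Let $g_i=R_if_i$ and $\rho_i=\Pi(g_i^2)\ge0$. Since $\omega$ is odd,
\[
\partial_t\rho_i=\nabla\cdot J_i+2\Pi(g_i\cL g_i),
\]
where $J_i$ is the bilinear multiplier, applied to $(g_i,g_i)$, with symbol
\[
\widehat\phi(\zeta+\zeta')\int_0^1\nabla\omega\big(-\zeta'+\vartheta(\zeta+\zeta')\big)\,d\vartheta.
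\]
Here $\nabla\omega$ is evaluated within distance $1$ of the support of the symbol of $R_i$. On that set $\nabla\omega-U_i$ coincides with a symbol of $\cA$-norm at most $CcK_i^a+C_c$, with $C$ independent of $c$. The term $C_c$ accounts for the case $cK_i<1$. We fix $c$ so that this norm is at most $c_0N^a/8$ for large $N$. A product of two translates of $g_i$ is bounded by the mean of their squares. Therefore
\begin{equation}\label{flux}
|J_i-U_i\rho_i|\le\nu_i*\rho_i
\end{equation}
for a positive measure $\nu_i$ of mass at most $c_0N^a/8$.

Let $e=(U_1-U_2)/|U_1-U_2|$. Denote by $\bar\rho_i(t,r)$ and $\bar J_i(t,r)$ the integrals of $\rho_i$ and $e\cdot J_i$ over the plane $\{z\cdot e=r\}$, and put
\[
\mathcal M=\sup_{t',h\in\R}\iint\bar\rho_1(t,r)\,\bar\rho_2(t+t',r+h)\,dr\,dt.
\]
This is finite, since $\bar\rho_1\in L^\infty$ and $\bar\rho_2\in L^1$. Fix $t',h$, and translate all functions with index $2$ accordingly. The functional
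\[
V(t)=\iint_{r<r'}\bar\rho_1(t,r)\,\bar\rho_2(t,r')\,dr\,dr'
\]
is $O([f_1]_{K_1}^2[f_2]_{K_2}^2)$. Its derivative is $\int(\bar J_1\bar\rho_2-\bar\rho_1\bar J_2)\,dr$ plus the contributions of the terms $\Pi(g_i\cL g_i)$, whose $L^1_t$ norms obey the same bound. We integrate in time, use \eqref{flux}, and take the supremum over $t',h$. This gives
\[
|U_1-U_2|\,\mathcal M\le\tfrac14c_0N^a\mathcal M+C[f_1]_{K_1}^2[f_2]_{K_2}^2,
\]
so that $\mathcal M\lesssim N^{-a}[f_1]_{K_1}^2[f_2]_{K_2}^2$. Finally, $\la z\ra^{-4}\le\la e\cdot z\ra^{-4}\lesssim\phi*\phi*\la e\cdot z\ra^{-4}$, and so the integral in the statement is $O(\mathcal M)$.
\end{proof}

\subsection{A trilinear estimate for free waves}
We need a version of the trilinear restriction estimate in which the frequency supports may be very long.

\begin{lemma}\label{LW}
Let $n\ge2$, and let $\delta^{-1}$ be a large dyadic number. For $i=1,2,3$, let $B_i\subset\R^3$ be a box with all sides $\gtrsim\delta$, and let $\psi_i$ be a real function with
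\[
|\nabla\psi_i-V_i|\lesssim\delta,\qquad|\nabla^2\psi_i|\lesssim1\qquad\text{on }2B_i,
\]
for some $V_i\in\R^3$. Assume that the vectors $e_i=(\mu_i,-V_i)$ satisfy $|\sum\alpha_ie_i|\sim|\alpha|$. Let $F_i=e^{it\psi_i(-i\nabla)/\mu_i}g_i$ with $\widehat g_i$ supported in $B_i$, and put
\[
\fm_i(\varrho,p)=\|w((\cdot-p)/\varrho)F_i\|_{L^2(\R^4)}^2,\qquad p\in\R^4.
\]
Then, with the sum taken over $p=(t,z)\in\delta^{-2}\mathbb Z^4$ such that $|t|\le\delta^{-n}$,
\begin{equation}\label{LW1}
\sum_p\prod_{i=1}^3\fm_i(\delta^{-2},p)^{1/2}\lesssim_n\delta^{-3}\mu^{1/2}\prod_{i=1}^3\|g_i\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\fm_i(\varrho,\cdot)$ changes by at most a constant factor over distances $O(\varrho)$. We claim that for $\varrho\ge\delta^{-1}$ also
\begin{equation}\label{transport}
\fm_i(\varrho,p+he_i)\sim\fm_i(\varrho,p),\qquad|h|\le\varrho/\delta.
\end{equation}
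Indeed, $F_i(\cdot+he_i)$ is obtained from $F_i$ by the spatial multiplier with symbol $e^{ih(\psi_i(\zeta)-V_i\cdot\zeta)}$, smoothly cut off to $2B_i$. Its first derivatives are $O(|h|\delta+\delta^{-1})=O(\varrho)$, and its second derivatives are $O(\varrho^2+|h|)=O(\varrho^2)$. Lemma \ref{wt} gives \eqref{transport}.

Let $\varrho_*=\delta^{-n}$ and
\[
I(\varrho)=\varrho^{-4}\int_{\R^4}\la t/\varrho_*\ra^{-2}\prod_{i=1}^3\big(\fm_i(\varrho,p)/\varrho\big)^{1/2}\,dp.
\]
The left side of \eqref{LW1} is $\lesssim\delta^{-3}I(\delta^{-2})$. We show that
\begin{equation}\label{step}
I(\varrho)\lesssim I(\varrho/\delta),\qquad\delta^{-1}\le\varrho\le\delta\varrho_*.
\end{equation}
Let $e_4$ be a unit vector orthogonal to $e_1,e_2,e_3$. Tile $\R^4$ by parallelepipeds $\mathcal Q$ with edges $\varrho e_j/\delta$. Divide each $\mathcal Q$ into parallelepipeds with edges $\varrho e_j$ and centers $p_k$, $k\in\{1,\dots,\delta^{-1}\}^4$. By \eqref{transport}, $\fm_i(\varrho,p_k)$ is comparable to its average over $k_i$. Apply the discrete Loomis--Whitney inequality in $(k_1,k_2,k_3)$, and then $\ell^2\cdot\ell^2\cdot\ell^2\subset\ell^1$ in $k_4$. For every $p\in\mathcal Q$ we get
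\[
\sum_k\prod_i\fm_i(\varrho,p_k)^{1/2}\lesssim\prod_i\Big(\delta\sum_k\fm_i(\varrho,p_k)\Big)^{1/2}\lesssim\prod_i\big(\delta\,\fm_i(\varrho/\delta,p)\big)^{1/2}.
\]
The last step uses $\sum_kw((\cdot-p_k)/\varrho)^2\lesssim w(\delta(\cdot-p)/\varrho)^2$. The weight $\la t/\varrho_*\ra^{-2}$ is essentially constant on $\mathcal Q$, so summation over $\mathcal Q$ proves \eqref{step}. Hence $I(\delta^{-2})\lesssim_nI(\varrho_*)$.

For $i=2,3$, conservation of the $L^2$ norm gives
\[
\varrho_*^{-5}\int\la t/\varrho_*\ra^{-2}\fm_i(\varrho_*,p)\,dp\lesssim\|g_i\|_{L^2}^2.
\]
By the Cauchy--Schwarz inequality it only remains to show that $\fm_1(\varrho_*,p)\lesssim\mu\varrho_*\|g_1\|_{L^2}^2$. If $\mu\gtrsim1$, this follows again from conservation of the $L^2$ norm. Otherwise $|V_1|\gtrsim1$, so $|\partial_j\psi_1|\gtrsim1$ on $B_1$ for some $j$. Replacing $\zeta_j$ by the variable $\psi_1(\zeta)/\mu$ and using Plancherel's theorem, we see that the integral of $|F_1|^2$ over any hyperplane $\{z_j=\text{const}\}\subset\R^4$ is $\lesssim\mu\|g_1\|_{L^2}^2$. Integration in $z_j$ against the weight gives the bound.
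\end{proof}

\section{The main trilinear estimate}

For $f_i\in\cH_{N_i}$ and a symbol $m$, let
\[
\cN_m(f_1,f_2,f_3)=\|\Pi T_m(f_1,f_2,f_3)\|_{L^1([0,1]\times\R^3)}.
\]
This depends only on the values of $m$ at admissible triples.

\begin{proposition}\label{tri}
Let $\epsilon>0$ and $m=\sum_{i=1}^3\xi_im_i$ with $\|m_i\|_{\cA}\lesssim1$. Then
\begin{equation}\label{tri1}
\cN_m(f_1,f_2,f_3)\lesssim M^{1/2}N^{1-\frac a2+\epsilon}\prod_{i=1}^3[f_i]_{N_i}.
\end{equation}
If in addition $m$ coincides at admissible triples with a symbol of $\cA$-norm $O(M)$, then
\begin{equation}\label{tri2}
\cN_m(f_1,f_2,f_3)\lesssim MN^{\frac{1-a}2+\epsilon}\prod_{i=1}^3[f_i]_{N_i}.
\end{equation}
When $M\le c_0N$, the factor $[f_3]_{N_3}$ can be replaced by $\|f_3\|_{Y_{N_3}}$.
\end{proposition}

Throughout this section the three factors on the right are normalized to be $1$. We take $\epsilon$ small and allow losses $N^{C\epsilon}$. We also take $N$ large, since for bounded $N$ the inequalities of H\"older and Bernstein suffice. Let $\delta^{-1}\sim N^\epsilon$ and $L_*\sim N^a$ be dyadic.

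For $X\lesssim N$, write $\cN_X$ for $\cN_m$ with $m=\varphi_X(|(\xi_1,\xi_2,\xi_3)|)$. We shall prove that
\begin{equation}\label{NX}
\cN_X(f_1,f_2,f_3)\lesssim N^{C\epsilon}\Big(\Big(\frac NX\Big)^{1/2}+\frac MX\Big)M^{1/2}N^{-a/2}.
\end{equation}
We first decompose frequency space, then estimate the two kinds of interaction, and finally deduce the proposition.

\subsection{Decomposition of the frequencies}
In this subsection and the next, $M\ge\delta^{-1}$. Put
\[
d_0=\delta^{-1}N/X\gtrsim\delta^{-1}.
\]
We split the admissible triples by smooth cutoffs, according to the shape of the triangle formed by $\eta_1,\eta_2,\eta_3$.
\begin{itemize}
\item Localize dyadically to $|(\eta_1,\eta_2,\eta_3)|\sim r$ with $r>d_0$. For the remaining piece $|(\eta_1,\eta_2,\eta_3)|\lesssim d_0$, set $r=d=d_0$, fix any $\theta\in S^1$, and skip the other steps.
\item Since $|\sum\eta_i|\le1\ll r$, two of the $|\eta_i|$ are $\gtrsim r$. Use cutoffs in the variables $\eta_i/r$ to select such a pair $k,l$.
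\item Localize dyadically to $|\eta_k\wedge\eta_l|\sim rd$ with $d_0<d\lesssim r$. For the remaining piece $|\eta_k\wedge\eta_l|\lesssim rd_0$, set $d=d_0$.
\item Localize $\eta_k/|\eta_k|$ to boundedly overlapping arcs of length $\sim d/r$, with centers $\theta$.
\end{itemize}
There are $O(\log^2N)$ choices of $(r,d,k,l)$, and we fix one. On the piece with center $\theta$, all three frequencies satisfy
\[
|\xi_i|\lesssim X,\qquad|\eta_i'|\lesssim1,\qquad\text{where }\eta'=(\eta\cdot\theta/r,\ \eta\cdot\theta^\perp/d).
\]
In this region all the cutoffs, including $\varphi_X$, have bounded derivatives with respect to $\xi_i/X$ and $\eta_i'$.

For each $\theta$, take a smooth partition of unity $(P_B)$ subordinate to a lattice of boxes $B$. Their sides in the directions $(1,0)$, $(0,\theta)$, $(0,\theta^\perp)$ are
\begin{equation}\label{sides}
\max(1,\delta\min(X,M)),\qquad\delta\min(r,M),\qquad\delta\min(d,M).
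\end{equation}
These are all $\gtrsim1$ and at most $\delta M$. Let $\cF$ be the family of those $(\theta,B_1,B_2,B_3)$ for which $B_1\times B_2\times B_3$ contains an admissible triple in the support of the piece with center $\theta$. On such a product of boxes, the cutoff agrees with a symbol of $\cA$-norm $O(1)$. The contribution of $(r,d,k,l)$ to $\cN_X$ is therefore bounded by
\begin{equation}\label{Sigma}
\Sigma(f_1,f_2,f_3)=\sum_{\cF}\int_0^1\int_{\R^3}\prod_{i=1}^3|P_{B_i}f_i|\,dz\,dt,
\end{equation}
with the following convention. Expand the cutoff in a rapidly convergent Fourier series on the doubled boxes. Each term multiplies the symbols of the $P_{B_i}$ by exponentials, and we absorb these into the $P_{B_i}$. The new symbols are still bump functions adapted to $B_i$, with bounds that grow only polynomially in the index of the series. Nothing else about the $P_{B_i}$ is used below.

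The family $\cF$ is almost orthogonal:
\begin{equation}\label{orth}
\sum_{\cF}\prod_{i=1}^3\|P_{B_i}g_i\|\lesssim\delta^{-3}\prod_{i=1}^3\|g_i\|.
\end{equation}
Here $\|\cdot\|$ is either the norm of $L^2(\R^3)$, or $\|w_0(t)\la z-z_0\ra^{-2}\,\cdot\,\|_{L^2(\R^4)}$ with any $w_0$ and $z_0$. To see this, fix $\theta$. There are $O(\delta^{-3})$ choices of $B_1$, and given $B_1$, each of $B_2,B_3$ determines the other up to $O(1)$ choices. So the terms with this $\theta$ add up to at most $C\delta^{-3}\prod_is_i(\theta)$, where $s_i(\theta)^2$ is the sum of $\|P_{B_i}g_i\|^2$ over the boxes $B_i$ that occur. Lemma \ref{wt} gives $s_i(\theta)\lesssim\|g_i\|$, which settles the case $r=d_0$. If $r>d_0$ and $i\in\{k,l\}$, the boxes lie in $\{|\eta|\gtrsim r,\ |\eta\cdot\theta^\perp|\lesssim d\}$, and so they have bounded overlap even as $\theta$ varies. Lemma \ref{wt} then gives $\sum_\theta s_i(\theta)^2\lesssim\|g_i\|^2$, and \eqref{orth} follows.

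\subsection{The two kinds of interaction}
Write $f_i^\flat=Q_{\le L_*}f_i$.

\begin{lemma}[Nearly planar interactions]\label{flat}
Let $d=d_0$, and assume that $M\le c_0N$ or $X\ge N^{1/4}$. Then
\[
\Sigma(f_1^\flat,f_2^\flat,f_3^\flat)\lesssim N^{C\epsilon}(N/X)^{1/2}M^{1/2}N^{-a/2}.
\]
\end{lemma}

\begin{proof}
If $X\ge N^{1/4}$, then $d_0\lesssim N^{3/4+\epsilon}$. So part (a) or (b) of Lemma \ref{sep} applies to every element of $\cF$. As $\nabla\omega$ varies by $O(\delta N^a)$ on the unit neighborhood of a box, two of the three boxes, enlarged by one unit, satisfy the hypothesis of Lemma \ref{bil} with $\mathsf a\lesssim Md_0$.

It suffices to treat $g_i=R_if_i$ in place of $f_i$, for fixed $R_i\in\cR_{N_i}$. If $\Sigma(g_1^\flat,g_2^\flat,g_3^\flat)\ne0$, the preceding paragraph shows that some pair $R_i,R_j$ satisfies the hypothesis of Lemma \ref{mor}. When $M\le c_0N$ we take $(i,j)=(1,2)$.

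Divide $\R^4$ into cells $\mathcal Q$, each the product of a time interval of length $N^{-a}$ and a unit cube. Let $w_{\mathcal Q}$ be the weight $w$ rescaled and translated to $\mathcal Q$. Choose Schwartz functions $\gamma_{\mathcal Q}$ with $\mathbf 1_{\mathcal Q}\le|\gamma_{\mathcal Q}|\lesssim w_{\mathcal Q}$ and with Fourier support in $\{|\tau|\le N^a,\ |\zeta|\le1\}$. The functions $\gamma_{\mathcal Q}P_{B_n}g_n^\flat$ have Fourier support in $|\tau-\omega|\lesssim N^a$. Apply Lemma \ref{bil} to two of them, put the third in $L^2$, and use \eqref{orth}:
\begin{equation}\label{cell}
\sum_{\cF}\int_{\mathcal Q}\prod_{n=1}^3|P_{B_n}g_n^\flat|\lesssim\delta^{-3}(N^aMd_0)^{1/2}\prod_{n=1}^3\|w_{\mathcal Q}g_n^\flat\|_{L^2}.
\end{equation}
By Lemma \ref{wt}, on frequencies $|\zeta|\lesssim N$ the operator $S(t')$ has norm $O(\la N^at'\ra^2)$ with respect to the weight $\la z-z_0\ra^{-2}$. Hence \eqref{Qker} gives $\|w_{\mathcal Q}g_n^\flat\|_{L^2}\lesssim\|w_{\mathcal Q}g_n\|_{L^2}$.

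Now $\sum_{\mathcal Q}\|w_{\mathcal Q}g_n\|_{L^2}^2\lesssim\|f_n\|_{L^2(\R^4)}^2\le1$ for each $n$. Also
\[
\sum_{\mathcal Q}w_{\mathcal Q}(t,z)^2w_{\mathcal Q}(t',z')^2\lesssim\la N^a(t-t')\ra^{-2}\la z-z'\ra^{-4},
\]
so Lemma \ref{mor} yields
\[
\sum_{\mathcal Q}\|w_{\mathcal Q}g_i\|_{L^2}^2\|w_{\mathcal Q}g_j\|_{L^2}^2\lesssim N^{-2a}.
\]
Summing \eqref{cell} by the Cauchy--Schwarz inequality, we obtain the bound $\delta^{-3}(Md_0)^{1/2}N^{-a/2}$.
\end{proof}

\begin{lemma}[Transversal interactions]\label{nonflat}
If $d>d_0$, then
\[
\Sigma(f_1^\flat,f_2^\flat,f_3^\flat)\lesssim N^{C\epsilon}M^{1/2}N^{-a/2}.
\]
\end{lemma}

\begin{proof}
Since $rd\sim|\eta_k\wedge\eta_l|\lesssim rM$, we have
\begin{equation}\label{par}
\delta^{-1}\lesssim d\lesssim\min(r,M),\qquad Xd\ge\delta^{-1}N,\qquad X\gtrsim\delta^{-1}.
\end{equation}

\emph{Free waves.} Fix an element of $\cF$, and let $v_i=S(t)g_i$ with $\widehat g_i$ supported in $B_i$. We claim that
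\begin{equation}\label{free}
\int_0^1\int|v_1v_2v_3|\,dz\,dt\lesssim\delta^{-3}M^{1/2}N^{\frac12-a}\prod_{i=1}^3\|g_i\|_{L^2}.
\end{equation}
Take an admissible triple in $B_1\times B_2\times B_3$ and in the support of the cutoff, and move $\zeta_1$ by at most $1$ so that $\sum\zeta_i=0$. By \eqref{par} this changes $\xi_1/X$, $\zeta_1/M$ and $\eta_1'$ by $O(\delta)$. Thus Lemma \ref{trans} applies to the new triple. Put
\[
t_0=\frac1{XN^{a-2}d^2},\qquad(\ell_1,\ell_2,\ell_3)=\Big(\frac{MN}{Xd^2},\ \frac r{d^2},\ \frac1d\Big).
\]
Let $\ell$ be the diagonal matrix with these entries in the basis $(1,0)$, $(0,\theta)$, $(0,\theta^\perp)$, and define
\[
F_i(t,z)=(\det\ell)^{1/2}\,v_i\big(t_0t,\ \ell z-t_0t\lambda(\zeta_2)(1,0)\big).
\]
Then $F_i=e^{it\psi_i(-i\nabla)/\mu_i}F_i(0)$ and $\|F_i(0)\|_{L^2}=\|g_i\|_{L^2}$, where
\[
\psi_i(\ell\zeta)=\mu_it_0\big(\omega(\zeta)-\lambda(\zeta_2)\xi\big),\qquad(\nabla\psi_i)(\ell\zeta)=W_i(\zeta),
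\]
with $W_i$ as in \eqref{W}. On a fixed dilate of $B_i$ we have $|\zeta|\sim N_i$, $|\xi|\lesssim X$ and $|\eta'|\lesssim1$. It follows from \eqref{grad} that $W_i$ has bounded derivatives there with respect to the variables
\[
\xi/\min(X,M),\qquad\eta\cdot\theta/\min(r,M),\qquad\eta\cdot\theta^\perp/d.
\]
For $i=1$ this uses $\mu M^{a-2}\le N^{a-2}$. By \eqref{sides}, $W_i-W_i(\zeta_i)=O(\delta)$ on $2B_i$. By \eqref{par}, the numbers $\ell_1\min(X,M)$, $\ell_2\min(r,M)$ and $\ell_3d$ are all $\gtrsim1$. Hence $\ell B_i$ has sides $\gtrsim\delta$, and $|\nabla^2\psi_i|\lesssim1$ on its double. The hypotheses of Lemma \ref{LW} are thus satisfied. We choose $n=n(\epsilon)$ with $\delta^{-n}\ge N^4\ge1/t_0$.

For $p\in\delta^{-2}\mathbb Z^4$, let $\mathcal Q_p=p+[0,\delta^{-2}]^4$ in the new variables. Choose $\gamma_p$ with Fourier support in the ball of radius $\delta^2$ and with $\mathbf 1_{\mathcal Q_p}\le|\gamma_p|\lesssim w(\delta^2(\cdot-p))$. We now view $\mathcal Q_p$ and $\gamma_p$ in the original variables. There $\gamma_pv_i$ has Fourier support in $\{\zeta\in2B_i,\ |\tau-\omega|\lesssim(\mu_it_0)^{-1}\}$, and
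\[
\|\gamma_pv_i\|_{L^2}^2\lesssim t_0\,\fm_i(\delta^{-2},p).
\]
Moreover,
\begin{equation}\label{base}
\int_{\mathcal Q_p}|v_1v_2v_3|\lesssim\Big(\frac{Md}{\mu t_0^2N^a}\Big)^{1/2}\prod_{i=1}^3\|\gamma_pv_i\|_{L^2}.
\end{equation}
If Lemma \ref{sep}(b) applies, this follows from Lemma \ref{bil} with $\mathsf a\lesssim Md$. If it does not, then $d\sim M\sim N$. In that case the Fourier support of $\gamma_pv_2$ has measure $\lesssim t_0^{-1}XN^2\sim Md/(\mu t_0^2N^a)$, and \eqref{base} follows from Bernstein's inequality.

Summing \eqref{base} with \eqref{LW1} bounds the left side of \eqref{free} by
\[
\delta^{-3}(t_0MdN^{-a})^{1/2}\prod_{i=1}^3\|g_i\|_{L^2}.
\]
Since $t_0d=N^{2-a}/(Xd)\le N^{1-a}$, this proves \eqref{free}. By \eqref{orth}, for arbitrary $g_i\in L^2$,
\begin{equation}\label{free2}
\Sigma(S(t)g_1,S(t)g_2,S(t)g_3)\lesssim\delta^{-6}M^{1/2}N^{\frac12-a}\prod_{i=1}^3\|g_i\|_{L^2}.
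\end{equation}

\emph{Localization in time.} Write $f_i^\flat=\sum_{L_i\le L_*}Q_{L_i}f_i$. Fix one of the $O(\log^3N)$ resulting terms, and let $L=\min L_i$. Divide $[0,1]$ into intervals $J$ of length $1/L$. Let $\gamma_J(t)$ be Schwartz functions adapted to $J$, with $|\gamma_J|\ge\mathbf 1_J$ and Fourier support in $[-L,L]$. By \eqref{transfer} and \eqref{free2}, this term is at most
\[
C\delta^{-6}M^{1/2}N^{\frac12-a}\sum_J\prod_{i=1}^3L_i^{1/2}\|\gamma_JQ_{L_i}f_i\|_{L^2}.
\]
A factor with $L_i=L$ is $\lesssim\|f_i\|_{L^\infty_tL^2_z}\le1$. Each of the other two has $\ell^2_J$ norm $\lesssim\Lambda_N$. The lemma follows, because $N^{1/2-a}\Lambda_N^2=N^{-a/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{tri}}
We first prove \eqref{NX}. The cutoff in $\cN_X$ has $\cA$-norm $O(1)$, so it can be discarded in any estimate that is invariant under translations of the $f_i$.

Suppose that $M\le\delta^{-1}$. For $R\in\cR_M$ we have $|Rf_1|^2\lesssim M^3\la\cdot\ra^{-4}*|Rf_1|^2$. Lemmas \ref{sep}(a) and \ref{mor} then give $\|f_1f_2\|_{L^2}\lesssim M^{3/2}N^{-a/2}$. Putting $f_3$ in $L^2$ proves \eqref{NX}. From now on $M\ge\delta^{-1}$.

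Decompose $f_2$ and $f_3$ into frequency cubes of side $M$. Each cube of one interacts with $O(1)$ cubes of the other. By Lemma \ref{str}, for any $g_i\in\cH_{N_i}$,
\begin{equation}\label{strtri}
\cN_X(g_1,g_2,g_3)\lesssim N^\epsilon M^{1/2}\Lambda_N^{-1}\|g_2\|_{Y_{N_2}}\big\|\,\|g_1\|_{L^2_z}\|g_3\|_{L^2_z}\big\|_{L^2(0,1)},
\end{equation}
and the same holds with the indices $2$ and $3$ exchanged. If $M>c_0N$ and $X<N^{1/4}$, then \eqref{strtri} proves \eqref{NX}, since $\Lambda_N^{-1}\le N^{3/4}N^{-a/2}\lesssim(M/X)N^{-a/2}$.

In the remaining cases we use
\[
\|f_i-f_i^\flat\|_{L^2(\R^4)}\lesssim\Lambda_NN^{-a/2},\qquad\|f_i^\flat\|_{Y_{N_i}}\lesssim1.
\]
By \eqref{strtri}, we can replace the $f_i$ by $f_i^\flat$ one at a time, at a cost $N^\epsilon M^{1/2}N^{-a/2}$. Lemmas \ref{flat} and \ref{nonflat} then complete the proof of \eqref{NX}.

On the support of the cutoff in $\cN_X$, the symbol $m$ agrees with a symbol of $\cA$-norm $O(X)$. Under the additional hypothesis, it agrees there, at admissible triples, with one of norm $O(\min(X,M))$. Moreover,
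\[
X\Big(\Big(\frac NX\Big)^{1/2}+\frac MX\Big)\lesssim N,\qquad\min(X,M)\Big(\Big(\frac NX\Big)^{1/2}+\frac MX\Big)\lesssim(MN)^{1/2}.
\]
We apply \eqref{NX} to translates of the $f_i$ and sum over the $O(\log N)$ values of $X$. After renaming $\epsilon$, this gives \eqref{tri1} and \eqref{tri2}. When $M\le c_0N$, Lemma \ref{mor} was applied only to $f_1$ and $f_2$, so only the $Y_{N_3}$ norm of $f_3$ was used. \qed

\section{Energy estimates}

From now on $N$ is an arbitrary dyadic number. We fix
\[
\frac{3-a}2<s\le1,\qquad0<\gamma<\min\Big(s-\frac{3-a}2,\ a-\frac32\Big).
\]
In particular $s>\frac12$. We take $0\le T\le1$ and put $K_T(u)=\sup_NN^s[u]_{N,T}$. A function is called smooth if it is real and belongs to $C^1([0,T];H^\infty)$.

\subsection{Energy estimates for a smooth solution}
\begin{proposition}\label{EE}
If $u$ is a smooth solution of \eqref{fZK} on $[0,T]$, then
\begin{equation}\label{EE1}
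[u]_{N,T}\lesssim\|u_N(0)\|_{L^2}+K_T(u)\sum_{N'\ge c_0N}(N')^{-\gamma}[u]_{N',T}.
\end{equation}
\end{proposition}

We use two lemmas, stated so that they also apply to differences. For smooth $u,v$ and fixed $N$, define
\[
G(u,v)=P_N\partial_x(u_{\le c_0N}\,v),\qquad G_{N'}(u,v)=P_N\partial_x(u_{>c_0N}\,v_{N'}),
\]
\[
b_{N'}=K_T(u)(N+N')^{-\gamma}[v]_{N',T},\qquad b=\sum_{N/4\le N'\le4N}b_{N'}.
\]
Let $\|\cdot\|_1$ denote the norm of $L^1([0,T]\times\R^3)$.

\begin{lemma}\label{nl}
Write $G=G(u,v)$ and $G_{N'}=G_{N'}(u,v)$. For $R\in\cR_N$ and $h\in\cH_N$,
\begin{align}
\|\Pi(Rv_N\cdot RG)\|_1&\lesssim b\,[v]_{N,T},\label{nl1}\\
\|\Pi(hG)\|_1&\lesssim\Lambda_N^2\,b\,\|h\|_{Y_N},\label{nl2}\\
\|\Pi(Rh\cdot RG_{N'})\|_1+\|\Pi(hG_{N'})\|_1&\lesssim b_{N'}[h]_N.\label{nl3}
\end{align}
\end{lemma}

\begin{proof}
We apply Proposition \ref{tri} with small $\epsilon$, after extending the dyadic pieces of $u$ and $v$ by $E_T$. Only the $v_{N'}$ with $N/4\le N'\le4N$ contribute to $G$.

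Let $P=RP_N$ and $M\le c_0N$. Then
\[
Pv\cdot P\partial_x(u_Mv)=Pv\cdot[P\partial_x,u_M]v+\tfrac12u_M\,\partial_x(Pv)^2.
\]
Let $\rho$ be the symbol of $R$ and $q$ that of $P\partial_x$. The first term is a sum of trilinear multipliers applied to $(u_M,v_{N'},v_N)$, and the second is a trilinear multiplier applied to $(u_M,v_N,v_N)$. The symbols are
\[
\big(q(\zeta_1+\zeta_2)-q(\zeta_2)\big)\rho(\zeta_3)\qquad\text{and}\qquad\tfrac i2(\xi_2+\xi_3)\rho(\zeta_2)\rho(\zeta_3).
\]
Both have the form $\sum\xi_im_i$ with $\|m_i\|_{\cA}\lesssim1$. At admissible triples $|\zeta_1|+|\xi_2+\xi_3|\lesssim M$. Since
\[
q(\zeta_1+\zeta_2)-q(\zeta_2)=\zeta_1\cdot\int_0^1\nabla q(\zeta_2+\vartheta\zeta_1)\,d\vartheta,\qquad\|\nabla q\|_{\cA}\lesssim1,
\]
both agree there with symbols of $\cA$-norm $O(M)$. Hence \eqref{tri2} applies, and \eqref{nl1} follows from
\[
\sum_{M\le N}M^{1-s}N^{\frac{1-a}2+\epsilon}\lesssim N^{\frac{3-a}2-s+2\epsilon}\le N^{-\gamma}.
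\]

For \eqref{nl2}, use \eqref{tri1} with $f_3=h$ measured in $Y_N$, and note that
\[
\sum_MM^{\frac12-s}N^{1-\frac a2+\epsilon}\lesssim\Lambda_N^2N^{\frac32-a+\epsilon}\le\Lambda_N^2N^{-\gamma}.
\]

Finally, a piece $u_{N''}$ with $N''>c_0N$ contributes to $G_{N'}$ only if $N''\sim N+N'$. Thus \eqref{tri1} bounds the left side of \eqref{nl3} by
\[
C(N+N')^{\frac{3-a}2-s+\epsilon}K_T(u)[v]_{N',T}[h]_N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lin}
Let $v$ be smooth. Suppose that $\cL v_N$ is a linear combination, with bounded coefficients, of terms $G(u,v)$ and $G_{N'}(u,v)$, where the smooth function $u$ may vary from term to term. Let $\mathbf b$ be the sum of the corresponding numbers $b$ and $b_{N'}$. Then
\begin{equation}\label{src}
\|\Pi(Rv_N\cdot\cL Rv_N)\|_1\lesssim\mathbf b\,[v]_{N,T}\qquad(R\in\cR_N),
\end{equation}
and $[v]_{N,T}\lesssim\|v_N(0)\|_{L^2}+\mathbf b$.
\end{lemma}

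\begin{proof}
Let $f=E_Tv_N$. Estimate \eqref{src} follows from \eqref{nl1} and from \eqref{nl3} with $h=f$. Put
\[
Z=\|v_N(0)\|_{L^2}^2+\mathbf b\,[f]_N.
\]
It suffices to prove that $[f]_N^2\lesssim Z$. Since $\int\phi=1$,
\begin{equation}\label{mass}
\frac d{dt}\|Rv_N\|_{L^2}^2=2\int\Pi(Rv_N\cdot\cL Rv_N)\,dz.
\end{equation}
Summing over $R$, we get $\|f\|_{L^\infty_tL^2_z}^2\lesssim Z$. In view of \eqref{ext} and \eqref{src}, this bounds every term of $[f]_N^2$ except those containing $Q_Lf$ with $L\ge2$.

For such $L$, let $h\in\cH_N$ be obtained from $f$ by the multiplier with symbol $iL\varphi_L(\tau-\omega)^2/(\tau-\omega)$. Then
\[
L\|Q_Lf\|_{L^2}^2=\Big|\int_{\R^4}h\,\cL f\Big|,\qquad\|h\|_{Y_N}\lesssim[f]_N,\qquad\|h\|_{L^2}\lesssim\|Q_Lf\|_{L^2}.
\]
We insert \eqref{ext}. The term with $\chi'$ contributes $O(\|f\|_{L^\infty_tL^2_z}^2)$. By \eqref{nl2}, the terms $G$ contribute $O(\Lambda_N^2\mathbf b[f]_N)$. For the terms $G_{N'}$, write $h$ as in \eqref{transfer}, and apply \eqref{nl3} and \eqref{triv} to the real and imaginary parts of $\chi(t)S(t)g_\tau$. The factor $e^{it\tau}$ is harmless, because \eqref{nl3} is an $L^1$ bound in time. The contribution is therefore $\lesssim\mathbf bL^{1/2}\|h\|_{L^2}\lesssim\Lambda_N\mathbf b[f]_N$. Altogether, $\Lambda_N^{-2}L\|Q_Lf\|_{L^2}^2\lesssim Z$.
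\end{proof}

\begin{proof}[Proof of Proposition \ref{EE}]
Since $P_N(u_{\le c_0N}^2)=0$, the equation gives
\[
\cL u_N=-G(u,u)-\frac12\sum_{N'>c_0N}G_{N'}(u,u).
\]
Apply Lemma \ref{lin} with $v=u$.
\end{proof}

\subsection{Energy estimates for differences}
\begin{proposition}\label{EEd}
If $u,u'$ are smooth solutions on $[0,T]$ and $v=u-u'$, then
\[
[v]_{N,T}\lesssim\|v_N(0)\|_{L^2}+\big(K_T(u)+K_T(u')\big)\sum_{N'}(N+N')^{-\gamma}[v]_{N',T}.
\]
\end{proposition}

\begin{proof}
We have $\cL v=-\frac12\partial_x(uv)-\frac12\partial_x(u'v)$. Also $P_N\partial_x(uv)=G(u,v)+\sum_{N'}G_{N'}(u,v)$, and likewise for $u'$. Lemma \ref{lin} gives the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

We start from the classical local theory. It follows from the energy method, because the linear part of \eqref{fZK} is a skew-adjoint Fourier multiplier; see \cite{Ka}.

\begin{theorem}\label{classical}
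For real $u_0\in H^\infty(\R^3)$, problem \eqref{fZK} has a unique solution in $C([-T,T];H^\infty)$, where $T>0$ is a nonincreasing function of $\|u_0\|_{H^3}$.
\end{theorem}

It suffices to prove Theorem \ref{main} for $s\le1$, since the case $s=1$ implies the case $s>1$. By the symmetry $(t,x)\mapsto(-t,-x)$ we may consider positive times only. For $\ell\le1$ the scaling \eqref{scal} multiplies the $H^s$ norm of the data by at most $\ell^{a-3/2}$. We may therefore assume that $A$ is a small constant $\varepsilon_0$, and prove the theorem with $T=1$.

\subsection{A priori estimates for smooth solutions}
\begin{proposition}\label{apriori}
Let $u_0\in H^\infty$ with $\|u_0\|_{H^s}\le\varepsilon_0$. The solution exists on $[0,1]$, and $K_1(u)\lesssim\|u_0\|_{H^s}$. If $\beta_1=1$ and $2^s\beta_N\le\beta_{2N}\le C_\beta\beta_N$ for all $N$, then for $T\le1$
\begin{equation}\label{ap}
\sum_N\beta_N^2[u]_{N,T}^2\lesssim_{C_\beta}\sum_N\beta_N^2\|P_Nu_0\|_{L^2}^2.
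\end{equation}
\end{proposition}

\begin{proof}
Suppose that $u$ exists on $[0,T_0]$ with $T_0\le1$. The map $T\mapsto E_Tu_N\in\cH_N$ is continuous on $[0,T_0]$. By \eqref{triv}, $[u]_{N,T}$ decays rapidly in $N$, uniformly in $T$. Hence $K_T(u)$ is continuous in $T$, and $K_0(u)\lesssim\|u_0\|_{H^s}$. By \eqref{EE1},
\[
K_T(u)\lesssim\|u_0\|_{H^s}+K_T(u)^2.
\]
If $\varepsilon_0$ is small, it follows that $K_T(u)\lesssim\|u_0\|_{H^s}$ on $[0,T_0]$.

Let $Z$ and $Z_0$ be the square roots of the two sums in \eqref{ap}. Both are finite, and $\|u_0\|_{H^s}\lesssim Z_0$. For $N'\ge c_0N$ we have $\beta_N\lesssim_{C_\beta}\beta_{N'}$. Thus \eqref{EE1} gives, for every $N_*$,
\[
Z\lesssim_{C_\beta}Z_0+\sup_NN^{-\gamma/2}\beta_N[u]_{N,T}\le Z_0+N_*^{-\gamma/2}Z+\beta_{N_*}K_T(u).
\]
Taking $N_*$ large in terms of $C_\beta$, we obtain \eqref{ap} for $T\le T_0$. The choice $\beta_N=N^3$ bounds the $H^3$ norm independently of $T_0$. By Theorem \ref{classical}, the solution extends to $[0,1]$.
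\end{proof}

\subsection{Lipschitz bound in $L^2$}
Let $u,u'$ be two solutions as in Proposition \ref{apriori}, and let $v=u-u'$. The matrix $(N+N')^{-\gamma}$ is bounded on $\ell^2$. By Proposition \ref{EEd},
\[
\sum_N[v]_{N,1}^2\lesssim\|v(0)\|_{L^2}^2+\varepsilon_0^2\sum_N[v]_{N,1}^2.
\]
The sum is finite, so for small $\varepsilon_0$
\begin{equation}\label{lip}
\sup_{0\le t\le1}\|u(t)-u'(t)\|_{L^2}\lesssim\|u_0-u_0'\|_{L^2}.
\end{equation}
Together with \eqref{ap} for $\beta_N=N^\sigma$, this proves part (a).

\subsection{Existence and continuity of the flow map}
We use the form of the Bona--Smith argument \cite{BS} given in \cite{KT}. Let $u_0\in\mathcal B\cap H^\sigma$, and let $u_0^n\in\mathcal B\cap H^\infty$ converge to $u_0$ in $H^\sigma$. This sequence is precompact. Hence there are numbers $\nu_N\to\infty$ with $\nu_1=1$ and $\nu_N\le\nu_{2N}\le2\nu_N$ such that
\[
\sup_n\sum_N\nu_N^2N^{2\sigma}\|P_Nu_0^n\|_{L^2}^2<\infty.
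\]
By \eqref{ap} with $\beta_N=\nu_NN^\sigma$, the corresponding solutions satisfy
\[
\sup_n\sup_{0\le t\le1}\|u^n_{>N}(t)\|_{H^\sigma}\longrightarrow0\qquad\text{as }N\to\infty.
\]
By \eqref{lip} they form a Cauchy sequence in $C([0,1];L^2)$, and hence in $C([0,1];H^\sigma)$. The limit $u$ does not depend on the approximation, again by \eqref{lip}. It solves \eqref{fZK} in the sense of distributions, since $(u^n)^2\to u^2$ in $C([0,1];L^1)$.

Now let $u_0^n\to u_0$ in $\mathcal B\cap H^\sigma$ be arbitrary.Ber construction, there are smooth data within $1/n$ of $u_0^n$ in $H^\sigma$ whose solutions are within $1/n$ of $u^n$ in $C([0,1];H^\sigma)$. These smooth data converge to $u_0$, so their solutions converge to $u$, and therefore $u^n\to u$. The extension is thus continuous, and it is unique by density. This proves part (b). \qed

\subsection{Proof of Corollary \ref{glob}}
Take $s=\frac a2$. Since $\frac3a<2$, \eqref{cons} and \eqref{GN} bound the $H^{a/2}$ norm of a smooth solution in terms of $\|u_0\|_{H^{a/2}}$. Theorem \ref{main} can therefore be iterated with a fixed time step, which gives global well-posedness. The quantities \eqref{cons} are continuous on $H^{a/2}$, so they are conserved by the extended flow.

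It suffices to prove the growth bound for smooth solutions and $t\ge0$. After scaling we may assume that $\sup_t\|u(t)\|_{H^{a/2}}\le\varepsilon_0$. For $\sigma'\ge\frac a2$, let $A_{\sigma'}(t)$ be the supremum of $\|u\|_{H^{\sigma'}}$ on $[0,t]$. By \eqref{ap}, \eqref{src} and \eqref{mass}, the quantity $\|Ru_N\|_{L^2}^2$ changes by $O(N^{-2\sigma'-\gamma}A_{\sigma'}(t)^2)$ on each subinterval of $[0,t]$ of length at most $1$. Add these increments, and sum over $R$ and $N$. For $\sigma'\le\sigma''\le\sigma'+\frac\gamma4$ we get
\[
A_{\sigma''}(t)^2\lesssim\|u_0\|_{H^{\sigma''}}^2+(1+t)A_{\sigma'}(t)^2.
\]
By \eqref{cons} and \eqref{GN}, $A_{a/2}(t)\lesssim\|u_0\|_{H^{a/2}}$. Starting from $\sigma'=\frac a2$, we reach $\sigma$ in finitely many steps. \qed

\end{document}
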